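\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern,microtype}
\usepackage[margin=26mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\U}{U}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Gal}{Gal}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Rel}{\mathcal R}
\setlist[enumerate]{label=\textup{(\roman*)},itemsep=3pt,topsep=5pt}
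\title{\textbf{Unitary Descent from One Spectrum}\\[3pt]
\large Isotropic relations, a compact boundary group, and simultaneous norms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Let $\Gamma$ be a Zariski-dense subgroup, with algebraic entries, of the
special unitary group of a Hermitian form of dimension $m\ge4$ and
signature $(m-1,1)$. Cano, Gusevskii and L\'opez-Flores proved that the
diagonal coefficients of a normalized form all become norms in the
splitting field of one loxodromic element of $\Gamma$, whose powers are
regular and have the same splitting field. We give a short proof of
this theorem. We take limits of elements of $\Gamma$ in a Grassmannian
of linear relations, at finitely many real and $p$-adic places at once.
A most degenerate limit carries a compact group, and elements of
$\Gamma$ near a suitable point of this group have the required spectrum.
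No proximal semigroups or return times are needed. We also show that one
spectrum, in place of two, standardizes an arbitrary initial form. This
lowers the bound on the degree from $(m!)^2$ to $m!$.
\end{abstract}

\section{Introduction and main results}

A complex hyperbolic group may be written with matrices over a field $K$
even though no $K$-basis makes its Hermitian form a multiple of the
standard one. Norm classes measure the defect. The eigenvalues of the
elements of the group generate natural extensions of $K$, and one would
like to know whether these extensions kill the classes.

For algebraic $K$ they do, by the main theorem of
Cano--Gusevskii--L\'opez-Flores~\cite{CGL}. Our purpose is to give a much
shorter proof of that theorem, with the same hypotheses and conclusions
(Theorem~\ref{thm:main}). The proof also gives descent for an arbitrary
initial form from a single spectrum (Theorem~\ref{thm:one}).

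The problem goes back to the work of Cunha--Gusevskii~\cite{CG} on trace
fields in $\SU(2,1)$. In higher dimension,
Cano--Castro--Gusevskii~\cite{CCG} isolated the Hermitian obstruction,
showed that the spectrum of an element fixed in advance may fail to
remove it, and removed it under arithmetic or local hypotheses. Besides
the theorem reproved here, \cite{CGL} contains a local splitting theorem
and a counterexample over transcendental fields, which we do not
revisit. Our proofs use no result from these three papers.

\subsection{The main result: norms from a single element}

Let $c$ be complex conjugation. Throughout, $K\subset\C$ is a $c$-stable
field, algebraic over $\Q$ and not contained in $\R$, and $k=K^c$. We
write $g^*=c(g)^t$. We fix a Hermitian matrix $H\in\GL_m(K)$, with
$m\ge4$, of signature $(m-1,1)$ over $\C$, and a Zariski-dense subgroup
\[
\Gamma\subset\SU(H)(k)=\{g\in\SL_m(K):g^*Hg=H\}.
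\]
Nothing is assumed about $H$ at other embeddings, and $\Gamma$ need not
be discrete or finitely generated. The set of eigenvalues of $g$ is
$E(g)$. We call $g$ \emph{regular} if it has $m$ distinct eigenvalues,
and \emph{loxodromic} if one of them has modulus greater than one. The
form is \emph{normalized} if
\[
H=\mathbb H\perp\langle1,q_3,\ldots,q_{m-1}\rangle,\qquad
\mathbb H=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad q_j\in k^\times.
\]
The standard form is $J_m=\mathbb H\perp I_{m-2}$.

\paragraph{Simultaneous norms.}
Theorem~\ref{thm:main} states that, for normalized $H$, there is
$\gamma\in\Gamma$ such that every $q_j$ equals $z_jc(z_j)$ for some
$z_j$ in $L=K(E(\gamma))$. Moreover, all positive powers of $\gamma$ are
regular and loxodromic and have splitting field $L$. This is
Theorem~4.1 of~\cite{CGL}, together with its refinement for powers and
its extension to algebraic fields (Corollary~4.22 and Proposition~5.3
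there).

\paragraph{Descent by one spectrum.}
Theorem~\ref{thm:one} states that, for arbitrary $H$, there is an element
$\gamma$ with the same property of powers such that $H$ is similar to
$J_m$ over $K(E(\gamma))$. It contains \cite[Corollary~5.6]{CGL}, which
uses two spectra and an extension of degree at most $(m!)^2$.

\subsection{Earlier methods and proof ideas}

We keep the outer plan of~\cite{CGL}. One passes to the Zariski closure
over $\Q$, constructs a large compact group of Schur complements, uses it
to prescribe the spectrum at each obstructing place, and applies the
Hasse norm theorem. A rank-one form of the middle steps appears already
in~\cite{CCG}. Our Lemma~\ref{lem:trace}, the last step in the proof of
Proposition~\ref{prop:boundary}, the local targets, and the argument for
powers are shortened versions of arguments in~\cite{CGL}. The first two
rest on standard ideas; compare Vinberg~\cite{Vinberg} and
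Prasad--Rapinchuk~\cite{PR}.

The difference lies in the construction of the compact group, which is
the longest part of the original proof. There it requires a chain of
proximal semigroups, a partition of the places into three classes, a
simultaneous trace estimate, a return sequence, and limits of long words
in exterior powers. We replace all of this by one extremal choice. The
graphs of unitary matrices lie in a compact space of linear relations.
Among the limits of elements of $\Gamma$ we take a relation whose kernel
is as large as possible. The limits with the same kernel and the same
indeterminacy are closed under composition. They form a compact set,
since a further degeneration would enlarge the kernel. Hence they form
a group. The argument is the same at real and finite places.

This compactification of a classical group is due to He~\cite{He}; see
also Gu\'eritaud--Guichard--Kassel--Wienhard~\cite[Theorem~1.1]{GGKW}.
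The continuity of transverse products of relations is known; see
Neretin~\cite[\S2.4]{Neretin}. We prove the few properties that we need.
The idea of studying a Zariski-dense group through limits of least rank
comes from Gol'dsheid--Margulis~\cite{GM} and
Abels--Margulis--Soifer~\cite{AMS}. At real places our argument recovers
a special case of the theorem of Benoist--Labourie~\cite{BL} on
$\R$-regular elements, and does not use it.

\subsection{Organization}

Section~\ref{sec:trace} passes to the trace field.
Section~\ref{sec:boundary} constructs the compact group, and
Section~\ref{sec:norms} derives the norm identities. In these three
sections $K$ is a number field. Section~\ref{sec:descent} treats all
algebraic fields and proves the two theorems above.

\section{The trace field and local Hermitian models}
\label{sec:trace}

Different completions of $k$ may carry correlated copies of $\Gamma$.
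Passing to the trace field removes the correlations.

We use freely that Zariski density of a set of rational points is
unaffected by extension of the ground field. In particular, density in
$\SU(H)$ is the same as density in $\SL_m$. Our goal is to find one
element of $\Gamma$, so we may pass to a subgroup of finite index and
assume that the Zariski closure $\mathcal Z$ of $\Gamma$ in
$\Res_{k/\Q}\SU(H)$ is connected. Put
\[
F=\Q(\tr\Gamma),\qquad f=F\cap k,\qquad
B=\operatorname{span}_F\Gamma,\qquad b^\dagger=H^{-1}b^*H.
\]

\begin{lemma}\label{lem:trace}
The extension $F/f$ is quadratic, $B$ is stable under $\dagger$, and
$B\otimes_fk=B\otimes_FK=M_m(K)$. The group $\Gamma$ is Zariski-dense in
$\mathcal G=\Res_{f/\Q}\SU(B,\dagger)$.
\end{lemma}

\begin{proof}
For $g\in\Gamma$ we have $g^\dagger=g^{-1}$ and $c(\tr g)=\tr g^{-1}$.
Hence $F$ is $c$-stable and $B$ is $\dagger$-stable. The functions
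$\tr g$ and $\tr g^{-1}$ differ on $\SL_m$, so $c$ is nontrivial on $F$
and $K=F\otimes_fk$. By density, $\Gamma$ contains a $K$-basis $(g_i)$ of
$M_m(K)$. The coordinates of $g\in\Gamma$ in this basis lie in $F$,
because they are determined by the numbers $\tr(gg_i)$ and the invertible
matrix $(\tr(g_ig_j))$. Thus $B\otimes_FK=M_m(K)$, and $\mathcal G$ is a
closed subgroup of $\Res_{k/\Q}\SU(H)$ containing $\mathcal Z$.

Choose one extension $\sigma:K\to\C$ of each embedding of $f$. Then
$\mathcal G_\C=\prod_\sigma\SL_m$, an element $g\in\Gamma$ has
coordinates $\sigma(g)$, and $\mathcal Z_\C$ projects onto each factor.
Its Lie algebra is therefore semisimple, and each projection is an
isomorphism on one simple ideal and kills the others. If these ideals
are all different, then $\mathcal Z=\mathcal G$ by dimension.

Otherwise two coordinates $\sigma\ne\tau$ of the connected group
$\mathcal Z_\C$ differ by an automorphism of $\SL_m$. Up to conjugation,
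this automorphism is the identity or the inverse transpose. So either
$\tau(\tr g)=\sigma(\tr g)$ for all $g\in\Gamma$, or
$\tau(\tr g)=\sigma(c(\tr g))$ for all $g\in\Gamma$. In both cases
$\sigma=\tau$ on $f$, a contradiction.
\end{proof}

\paragraph{Local models.}
A place $w$ of $f$ is \emph{nonsplit} if $F_w=F\otimes_ff_w$ is a field,
and likewise for other quadratic extensions. A nonsplit archimedean
place is real. Over a local field, a central simple algebra with an
involution of the second kind is a matrix algebra
\cite[Chapter~10, \S2]{Scharlau}. For nonsplit $w$ we may thus write
$B\otimes_ff_w=\End(V_w)$, where $V_w$ has dimension $m$ over $F_w$, and
$\dagger$ is adjoint to a Hermitian form $h_w$. This embeds $\Gamma$ in
$\SU(V_w)$ and preserves characteristic polynomials. A Hermitian form is
determined up to a scalar by its adjoint involution, so
\begin{equation}\label{eq:similar}
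\text{$h_w$ and $H$ are similar over $K_v$ for every nonsplit place
$v\mid w$ of $k$.}
\end{equation}

\paragraph{Negligible sets.}
Call a subset of $\Gamma$ \emph{negligible} if it is not Zariski-dense in
$\mathcal G$. Since $\mathcal G$ is connected, finite unions and
translates of negligible sets are negligible, and the complement of a
negligible set is dense. The zeros in $\Gamma$ of a nonzero regular
function on $\SL_m$ or on $\SL(V_w)$ form a negligible set, because these
groups are direct factors of $\mathcal G$ over $K$ and over $F_w$,
respectively.

\section{Isotropic relations and a compact boundary group}
\label{sec:boundary}

A \emph{splitting} of a Hermitian space is a decomposition
$V=V^+\oplus W\oplus V^-$ in which $V^+$ and $V^-$ are totally isotropic
and in duality, and $W=(V^+\oplus V^-)^\perp$. We write $e=\dim V^\pm$,
and we allow $e=0$ or $W=0$.

\begin{proposition}\label{prop:boundary}
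Let $S$ be a finite set of nonsplit places of $f$. There are splittings
$V_w=V_w^+\oplus W_w\oplus V_w^-$ for $w\in S$, and a compact group
$C\subset\prod_{w\in S}\U(W_w)$, with the following properties.
\begin{enumerate}
\item For every $x\in C$ and every negligible set $N$, there is a
sequence in $\Gamma\setminus N$ whose eigenvalues, suitably ordered,
converge in $\mathbb P^1(\overline{F_w})$ for each $w\in S$: $e_w$ of
them to $\infty$, $e_w$ to $0$, and the others to the eigenvalues of
$x_w$.
\item If $w$ is real, then $W_w$ is definite.
\item The projection of $C$ to the finite places contains a neighborhood
of the identity in $\prod_{w\ \mathrm{finite}}\SU(W_w)$.
\end{enumerate}
\end{proposition}

The proof needs two lemmas of linear algebra, in which the group
$\Gamma$ plays no role.

\subsection{Products and spectra of relations}

Let $(V,h)$ be a nondegenerate Hermitian space over a quadratic extension
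of local fields. Let $\Rel(V)$ be the set of subspaces
$R\subset V\oplus V$ of dimension $\dim V$ that are totally isotropic for
$h\oplus(-h)$. It is closed in the Grassmannian, hence compact and
metrizable. We identify $g\in\U(V)$ with its graph $\{(a,ga)\}$; this is
a topological embedding of $\U(V)$ in $\Rel(V)$. The \emph{kernel} and
the \emph{indeterminacy} of $R$ are
\[
R^-=\{a:(a,0)\in R\},\qquad R^+=\{b:(0,b)\in R\}.
\]
Both are totally isotropic. Since $R=R^\perp$, the first and second
projections of $R$ are $(R^-)^\perp$ and $(R^+)^\perp$. It follows that
$R^-$ and $R^+$ have the same dimension $e(R)$, and that $e(R)=0$ if and
only if $R\in\U(V)$. Relations are composed by the rule
\[
RR'=\{(a,z):(a,b)\in R'\text{ and }(b,z)\in R\text{ for some }b\}.
\]
The subspace $RR'$ is totally isotropic, so its dimension is at most
$\dim V$. Left multiplication by $g\in\U(V)$ is a homeomorphism of
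$\Rel(V)$, with $(gR)^-=R^-$ and $(gR)^+=gR^+$.

\begin{lemma}\label{lem:product}
Let $R,R'\in\Rel(V)$ satisfy $R^-\cap(R')^+=0$. If $g_n\in\U(V)$ and
$g_n\to R$, then $g_nR'\to RR'$.
\end{lemma}

\begin{proof}
By compactness we may assume that $g_nR'$ tends to some $R''\in\Rel(V)$.
Each $(a,z)\in R''$ is a limit of pairs $(a_n,g_nb_n)$ with
$(a_n,b_n)\in R'$. Suppose that $(b_n)$ is unbounded. Dividing by the
largest coordinate of $b_n$ and passing to a subsequence, we obtain
$b\ne0$ with $(0,b)\in R'$ and $(b,0)\in R$, contrary to the hypothesis.
So a subsequence of $(b_n)$ converges, and $(a,z)\in RR'$. Thus
$R''\subset RR'$, and the dimensions force equality.
\end{proof}

Given a splitting of $V$ and a relation $Y\in\Rel(W)$, put
\[
[Y]=Y+(V^-\oplus0)+(0\oplus V^+)\in\Rel(V).
\]
The map $Y\mapsto[Y]$ is continuous, and $e([Y])=e+e(Y)$. For
$x\in\U(W)$, the relation $[x]$ behaves like the block matrix
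$\diag(\infty,x,0)$.

\begin{lemma}\label{lem:blocks}
\leavevmode
\begin{enumerate}
\item If $R\in\Rel(V)$ and $R^+\cap(R^-)^\perp=0$, then $V^\pm=R^\pm$
defines a splitting, and $R=[x]$ for some $x\in\U(W)$.
\item For any splitting and $x,x'\in\U(W)$, we have $[x][x']=[xx']$. If
$g\in\U(V)$ has invertible block $g_{++}:V^+\to V^+$, then
$gV^+\cap V^-=0$ and
\[
[1]\bigl(g[1]\bigr)=[\Phi(g)],\qquad
\Phi(g)=g_{WW}-g_{W+}\,g_{++}^{-1}\,g_{+W}\in\U(W).
\]
\item If $g_n\in\U(V)$ and $g_n\to[x]$ with $x\in\U(W)$, then $e$
eigenvalues of $g_n$ tend to $\infty$, $e$ tend to $0$, and the others
tend to the eigenvalues of $x$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The hypothesis says that $R^+$ and $R^-$ are in duality. The
projections of $R$ are then $W\oplus V^-$ and $V^+\oplus W$, and $R$
contains $V^-\oplus0$ and $0\oplus V^+$. Hence $R=[Y]$ for
$Y=R\cap(W\oplus W)$, and $e(Y)=0$.

(ii) The first two assertions follow from the definitions. The pairs in
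$g[1]$ are $(y+y^-,\,g(y+y^+))$ with $y\in W$ and $y^\pm\in V^\pm$. Such
a pair can be composed with a pair in $[1]$ exactly when $g(y+y^+)$ has
no $V^+$-component, that is, when $y^+=-g_{++}^{-1}g_{+W}\,y$. Its
$W$-component is then $\Phi(g)y$. This gives the formula, and $\Phi(g)$
is unitary because the product is totally isotropic.

(iii) The relation $[x]$ is the image of $(\alpha,\beta):V\to V\oplus V$,
where $\alpha=\diag(0,1,1)$ and $\beta=\diag(1,x,0)$. Convergence in the
Grassmannian gives invertible $\alpha_n$ with
$(\alpha_n,g_n\alpha_n)\to(\alpha,\beta)$. Therefore
\[
\det(\alpha_n)\det(T-g_n)=\det(T\alpha_n-g_n\alpha_n)\longrightarrow
\det(T\alpha-\beta)=(-T)^e\det(T-x).
\]
The limit has degree $\dim V-e$. The assertion now follows from the
continuity of the roots, in $\mathbb P^1$, of a nonzero binary form of
degree $\dim V$.
\end{proof}

\subsection{A most degenerate limit}

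\begin{proof}[Proof of Proposition~\ref{prop:boundary}]
\emph{The space of limits.}
Map $\Gamma$ diagonally into the compact space $\prod_{w\in S}\Rel(V_w)$,
and put
\[
X=\bigcap_{N\text{ negligible}}\overline{\Gamma\setminus N}.
\]
The closed sets on the right have the finite intersection property and
are permuted by left multiplication by $\Gamma$. So $X$ is nonempty,
compact, and stable under this multiplication. Each point of $X$ is a
limit of elements of $\Gamma$, so Lemma~\ref{lem:product} gives
\begin{equation}\label{eq:closed}
R,R'\in X\ \text{ and }\ R_w^-\cap(R'_w)^+=0\ \text{ for all }w
\quad\Longrightarrow\quad RR'\in X.
\end{equation}

\emph{The compact group.}
Choose $R\in X$ with $\sum_we(R_w)$ maximal. The condition
$gR_w^+\cap(R_w^-)^\perp=0$ is the nonvanishing of a determinant. This
determinant is a nonzero function of $g\in\SL(V_w)$, since $\SL(V_w)$ is
transitive on subspaces of a given dimension. Some $g\in\Gamma$ therefore
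satisfies the condition for all $w$. Replace $R$ by $gR$, take the
splittings given by Lemma~\ref{lem:blocks}(i), and define
\[
C=\Bigl\{x\in\prod_{w\in S}\U(W_w):[x]\in X\Bigr\}.
\]
This set is nonempty, and it is closed under products by
\eqref{eq:closed} and Lemma~\ref{lem:blocks}(ii). The set of
$Y\in\prod_w\Rel(W_w)$ with $[Y]\in X$ is compact. By maximality, each
such $Y$ has $e(Y_w)=0$ for all $w$, so this set is $C$. A nonempty
compact subsemigroup of a topological group is a subgroup. Thus $C$ is a
compact group. Assertion~(i) follows from the definition of $X$ and
Lemma~\ref{lem:blocks}(iii).

\emph{Its Zariski closure.}
Since $1\in C$, both $[1]$ and $g[1]$ lie in $X$ for $g\in\Gamma$. By
\eqref{eq:closed} and Lemma~\ref{lem:blocks}(ii), we have $\Phi(g)\in C$
for all $g\in\Gamma$ outside the negligible set where some
$\det g_{++}$ vanishes. For $p\le\infty$, with $\Q_\infty=\R$, regard
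\[
U_p=\prod_{w\in S,\ w\mid p}\U(W_w),\qquad
D_p=\prod_{w\in S,\ w\mid p}\SU(W_w)
\]
as algebraic groups over $\Q_p$, and let $C_p$ be the projection of $C$
to $U_p$. The components of $\Phi$ above $p$ define a rational map
$\mathcal G_{\Q_p}\dashrightarrow U_p$. It takes a Zariski-dense set into
$C_p$, so its whole image lies in the Zariski closure of $C_p$. It is
also the identity on $D_p$, which we embed in $\mathcal G_{\Q_p}$ by
letting it act trivially on the spaces $V_w^\pm$. As $D_p$ is connected,
we conclude that
\begin{equation}\label{eq:dense}
\text{the Zariski closure of each finite-index subgroup of $C_p$
contains $D_p$.}
\end{equation}

\emph{Real places.}
If $w$ is real, the compact group $C$ preserves a positive definite
Hermitian form on $W_w$. By \eqref{eq:dense}, so does $\SU(W_w)$. Hence
$\SU(W_w)$ is compact, which proves (ii).

\emph{Finite places.}
For each prime $p$ below $S$, choose an open pro-$p$ subgroup
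$O_p\subset U_p(\Q_p)$. Let $C'$ be the intersection of $\prod_pO_p$ with
the projection of $C$ to the finite places. If $y\in C'$, and the
integers $n_j$ tend to $1$ in $\Z_p$ and to $0$ at the other primes
involved, then $y^{n_j}$ tends to the $p$-component of $y$. So $C'$ is
the product of its projections $C'_p$, and $C'_p$ has finite index in
$C_p$.

A closed subgroup of a Lie group over $\Q_p$ is a Lie subgroup
\cite[Part~II, Chapter~V, \S9]{Serre}. Let $\mathfrak c$ be the Lie
algebra of $C'_p$. It is normalized by $C'_p$, hence by $D_p$, in view of
\eqref{eq:dense}. Take $w\mid p$ with $\dim W_w\ge2$. The Lie algebra
$\mathfrak s=\mathfrak{su}(W_w)$ is simple over $\Q_p$, and
$\mathfrak c\cap\mathfrak s$ is an ideal of $\mathfrak s$ containing
$[\mathfrak c,\mathfrak s]$. If this ideal were zero, an open subgroup of
$C'_p$ would centralize $\mathfrak s$. By \eqref{eq:dense}, so would
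$D_p$, which is false. Thus $\mathfrak c$ contains every such
$\mathfrak s$, and $C'_p$ contains a neighborhood of the identity in
$D_p(\Q_p)$. This proves (iii).
\end{proof}

\section{Local spectra and norms over number fields}
\label{sec:norms}

Let $\Sigma$ be the set of nonsplit real places of $k$ at which $H$ has
Witt index one, that is, signature $(m-1,1)$ or $(1,m-1)$.

\begin{theorem}\label{thm:number}
Suppose that $K$ is a number field. Let $Q\subset k^\times$ be a finite
set whose elements are positive at every place of $\Sigma$. If $m=4$,
assume that $Q=\{-\det H\}$. Then there is $\gamma\in\Gamma$ such that
$L=K(E(\gamma))$ is $c$-stable and, with $\ell=L^c$:
\begin{enumerate}
\item for all $n\ge1$, the power $\gamma^n$ is regular and loxodromic,
and $K(E(\gamma^n))=L$;
\item every $q\in Q$ is a norm from $L$ to $\ell$;
\item every real place of $\ell$ that is nonsplit in $L$ lies above
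$\Sigma$.
\end{enumerate}
\end{theorem}

\noindent\textit{Outline of the proof.}
A loxodromic element has exactly two eigenvalues with
$\lambda c(\lambda)\ne1$. If a place of $\ell$ is nonsplit in $L$, then
$c$ is a local Galois automorphism there. We choose $\gamma$ so that, at
each obstructing place, either no local automorphism behaves in this way
or the local degree is even.

We use three classical facts about finite extensions of $\Q_p$; see
\cite[Chapter~10, \S1]{Scharlau} and \cite[Chapters~III--IV]{Milne}.
A Hermitian form of dimension at least three is isotropic. Every
quadratic field extension embeds in every quaternion algebra. Every
extension of even degree splits every quaternion algebra.

\subsection{Prescribing the local spectra}

Let $r_w$ be the Witt index of $h_w$. Eigenvalues at $w$ are taken in
$\overline{F_w}$ and counted with multiplicity.

\begin{lemma}\label{lem:targets}
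Let $S$ be a finite set of nonsplit places of $f$, and let $N$ be
negligible. There is $\gamma\in\Gamma\setminus N$ such that, for each
$w\in S$:
\begin{enumerate}[label=\textup{(\alph*)}]
\item if $w$ is real, exactly $2r_w$ eigenvalues of $\gamma$ lie off the
unit circle;
\item if $w$ is finite and $r_w\ge2$, at least four eigenvalues $\lambda$
satisfy $\lambda\,\sigma(\lambda)\ne1$ for every
$\sigma\in\Gal(\overline{F_w}/f_w)$;
\item if $w$ is finite and $r_w\le1$, the eigenvalues generate an
extension of $F_w$ of even degree.
\end{enumerate}
\end{lemma}

\begin{proof}
Apply Proposition~\ref{prop:boundary}. For each finite $w\in S$ we choose
$x_w\in\SU(W_w)$ as follows.

In case (b), the space $W_w$ has Witt index $r_w-e_w$, so it contains
$\max(2-e_w,0)$ mutually orthogonal hyperbolic planes. Let $x_w$ act as
$\diag(a,a^{-1})$ on each of them and trivially on their complement,
where $a\in f_w\setminus\{\pm1\}$ is close to $1$.

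In case (c), we have $e_w\le1$, so $W_w$ contains a nondegenerate plane
$\Pi$. The group $\SU(\Pi)$ consists of the elements of norm one in a
quaternion $f_w$-subalgebra of $\End(\Pi)$. Embed in this algebra a
quadratic extension $f'/f_w$ not isomorphic to $F_w$, and take
$\mu\in f'\setminus f_w$ of norm one and close to $1$. Let $x_w$ act as
$\mu$ on $\Pi$ and trivially on its complement. Then $\mu$ is an
eigenvalue of $x_w$, and $[F_w(\mu):F_w]=2$.

By Proposition~\ref{prop:boundary}(iii), these are the finite components
of some $x\in C$. Let $\gamma$ be a sufficiently late term of the
sequence given by Proposition~\ref{prop:boundary}(i).

At a real place, $W_w$ is definite, so $e_w=r_w$. Thus $\gamma$ has at
least $r_w$ eigenvalues on each side of the unit circle. It has no more,
since the generalized eigenspaces on either side span a totally
isotropic subspace. In case (b), at least four eigenvalues $\lambda$ are
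close to points of $\{0,\infty,a,a^{-1}\}$. Every $\sigma$ is an isometry
fixing $a$, so $\lambda\,\sigma(\lambda)$ is close to $0$, $\infty$,
$a^2$ or $a^{-2}$, uniformly in $\sigma$. In case (c), some eigenvalue
$\lambda$ is close to $\mu$, and Krasner's lemma gives
$F_w(\mu)\subset F_w(\lambda)$.
\end{proof}

\subsection{From local spectra to global norms}

\begin{proof}[Proof of Theorem~\ref{thm:number}]
Only finitely many finite places of $k$ have the property that some
$q\in Q$ is not a local norm from $K$. They are nonsplit, and so are
their restrictions to $f$, because $K=F\otimes_fk$. Let $S$ consist of
these restrictions and all nonsplit real places of $f$. Let $d$ be a
common multiple of the orders of the finitely many roots of unity of
degree at most $m!\,[K:\Q]$ over $\Q$. The set $N$ of $g\in\Gamma$ for
which $g^d$ is not regular is negligible. Take $\gamma\in\Gamma\setminus
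N$ as in Lemma~\ref{lem:targets}.

\emph{Powers.}
Since $[L:K]\le m!$ and $\gamma^d$ is regular, no quotient of two
different eigenvalues of $\gamma$ is a root of unity. So every $\gamma^n$
is regular. An automorphism of $L/K$ permutes the eigenvalues, and if it
fixes their $n$th powers, which are distinct, it is trivial. Hence
$K(E(\gamma^n))=L$. The inclusion $k\subset\R$ is a place of $\Sigma$,
and by \eqref{eq:similar} its restriction $w$ has $r_w=1$.
Property~(a) therefore shows that
\begin{equation}\label{eq:two}
\text{exactly two eigenvalues $\lambda\in L$ of $\gamma$ satisfy
$\lambda\,c(\lambda)\ne1$.}
\end{equation}
The map $\lambda\mapsto c(\lambda)^{-1}$ permutes $E(\gamma)$, because
$\gamma$ is unitary. Thus $L$ is $c$-stable and $\gamma$ is loxodromic,
as are its powers. This proves (i).

\emph{Norms.}
By the Hasse norm theorem, an element of $\ell^\times$ is a norm from the
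quadratic extension $L$ if it is a local norm at every place
\cite[VIII, Theorem~3.1]{Milne}. There is nothing to check at split
places. Let $u$ be a nonsplit place of $\ell$, and let $v$ and $w$ be its
restrictions to $k$ and $f$. The algebra
\[
L_u=K\otimes_k\ell_u=F\otimes_f\ell_u
\]
is a field, so $v$ and $w$ are nonsplit. Conjugation $c$ extends to the
nontrivial automorphism of $L_u/\ell_u$. We embed $L_u$ in
$\overline{F_w}$ over $F_w$, and fix $q\in Q$.

If $u$ is real, then $w\in S$ and $\lambda\,c(\lambda)=|\lambda|_u^2$.
Comparing (a) with \eqref{eq:two} gives $r_w=1$. By \eqref{eq:similar},
$v\in\Sigma$. This proves (iii), and $q$ is a local norm because it is
positive at $v$.

If $u$ is finite and $w\notin S$, then $q$ is a norm from $K_v$ to $k_v$,
hence from $L_u$ to $\ell_u$.

Finally, let $u$ be finite and $w\in S$. Since $c$ extends to an element
of $\Gal(\overline{F_w}/f_w)$, statement \eqref{eq:two} excludes
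case~(b). So $r_w\le1$. Hermitian forms of dimension at least three are
isotropic, so this forces $m=4$ and $q=-\det H$. By (c), the degree
$[\ell_u:f_w]=[L_u:F_w]$ is even. Hence $\ell_u$ splits the quaternion
algebra $(F_w/f_w,-\det h_w)$, which means that $-\det h_w$ is a norm
from $L_u$ to $\ell_u$. Similar forms of even dimension have the same
determinant modulo norms. By \eqref{eq:similar}, $q$ is a local norm as
well. This proves (ii).
\end{proof}

\section{Algebraic fields and descent by one spectrum}
\label{sec:descent}

We return to the hypotheses of the introduction, where $K$ may have
infinite degree over $\Q$.

\subsection{Reduction to a number field}

\begin{lemma}\label{lem:finite}
There is a $c$-stable number field $K'\subset K$, not contained in $\R$,
such that $H$ has entries in $K'$ and $\Gamma\cap\SL_m(K')$ is
Zariski-dense.
\end{lemma}

\begin{proof}
Choose a finitely generated subgroup $\Delta\subset\Gamma$ whose Zariski
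closure in $\SL_m(\C)$ has maximal dimension. Adjoining an element of
$\Gamma$ to $\Delta$ does not change the identity component of this
closure. That component is thus normalized by $\Gamma$, and is either
trivial or $\SL_m(\C)$. In the first case $\Gamma$ is a torsion group.
By the Jordan--Schur theorem, a torsion subgroup of $\GL_m(\C)$ has an
abelian subgroup of finite index, and this contradicts density. So
$\Delta$ is dense. Let $K'$ be generated by the entries of $H$ and of the
generators of $\Delta$, a nonreal element of $K$, and the complex
conjugates of all these numbers.
\end{proof}

Each conclusion below passes from $K'$ and $\Gamma\cap\SL_m(K')$ to $K$
and $\Gamma$ on taking composita with $K$; the element $\gamma$, the
numbers $z_j$ and the matrix $P$ stay the same. In both proofs we may
therefore assume that $K$ is a number field.

\subsection{Normalized and arbitrary forms}

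\begin{theorem}\label{thm:main}
Let $K\subset\C$ be algebraic over $\Q$, stable under $c$, and not real.
Let $m\ge4$, let $H=\mathbb H\perp\langle1,q_3,\ldots,q_{m-1}\rangle$
with $q_j\in k^\times$ have signature $(m-1,1)$, and let
$\Gamma\subset\SU(H)(k)$ be Zariski-dense. There are $\gamma\in\Gamma$
and $z_3,\ldots,z_{m-1}\in L=K(E(\gamma))$ such that
\[
q_j=z_j\,c(z_j)\qquad(3\le j\le m-1).
\]
For every $n\ge1$, the power $\gamma^n$ is regular and loxodromic, and
$K(E(\gamma^n))=L$.
\end{theorem}

\begin{proof}
At a place of $\Sigma$ the form $\langle1,q_3,\ldots,q_{m-1}\rangle$ is
anisotropic, so all the $q_j$ are positive. If $m=4$, then
$q_3=-\det H$. Apply Theorem~\ref{thm:number} with
$Q=\{q_3,\ldots,q_{m-1}\}$.
\end{proof}

The matrix $P=\diag(1,1,1,z_3^{-1},\ldots,z_{m-1}^{-1})$ then satisfies
$P^*HP=J_m$. Every subgroup of finite index in $\Gamma$ contains a
positive power of $\gamma$, and the same $L$ and $z_j$ serve for that
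power.

For arbitrary forms we use Landherr's theorem~\cite{Landherr}. Two
nondegenerate Hermitian forms over a quadratic extension of number fields
are isometric if they have the same dimension, the same determinant
modulo norms, and the same signature at every nonsplit real place.

\begin{theorem}\label{thm:one}
Let $K$ be as in Theorem~\ref{thm:main}, let $H$ be any Hermitian form
over $K$ of dimension $m\ge4$ and signature $(m-1,1)$, and let
$\Gamma\subset\SU(H)(k)$ be Zariski-dense. There are $\gamma\in\Gamma$,
$a\in k^\times$ and $P\in\GL_m(L)$, where $L=K(E(\gamma))$, such that
\[
P^*(aH)P=J_m,\qquad P^{-1}\Gamma P\subset\SU(J_m)(L^c),\qquad
[L:K]\le m!.
\]
For every $n\ge1$, the power $\gamma^n$ is regular and loxodromic, and
$K(E(\gamma^n))=L$.
\end{theorem}

\begin{proof}
If $m$ is odd, put $a=-\det H$ and $Q=\varnothing$. Then
$-\det(aH)=a^{m+1}$ is a square. In particular $aH$ has negative
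determinant at each place of $\Sigma$, so its signature there is
$(m-1,1)$ and not $(1,m-1)$.

If $m$ is even, use weak approximation to choose $a\in k^\times$ such
that $aH$ has signature $(m-1,1)$ at each place of $\Sigma$. Put
$Q=\{-\det H\}$. This element is positive at $\Sigma$, since $1$ and
$m-1$ are odd, and it differs from $-\det(aH)$ by the square $a^m$.

In both cases, take $\gamma$ from Theorem~\ref{thm:number}. By (ii),
$-\det(aH)$ is a norm from $L$ to $L^c$, while $-\det J_m=1$. By (iii),
$aH$ has signature $(m-1,1)$ at every nonsplit real place of $L^c$.
Landherr's theorem gives $P$.
\end{proof}

\begin{remark}
Taking both elements equal to $\gamma$ recovers the two-spectrum
statement \cite[Corollary~5.6]{CGL}. For an imaginary quadratic field and
signature $(3,1)$, the bound on the degree drops from $576$ to $24$.
There is no conflict with the one-spectrum obstruction of~\cite{CCG},
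which concerns an element fixed in advance.
\end{remark}

\end{document}
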